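\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\innt}{int}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\idm}{\mathfrak m}
\newcommand{\idc}{\mathfrak c}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\DV}{\Def_{\mathrm V}}
\newcommand{\DVW}{\Def_{\mathrm{VW}}}
\newcommand{\DqG}{\Def_{\mathrm{qG}}}

\begin{document}

\title[The dualizing sheaf on higher-order deformations]
{The dualizing sheaf on higher-order deformations of toric surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

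\begin{abstract}
Altmann and Koll\'ar computed the tangent spaces of the Viehweg, the
Viehweg--Wahl and the Koll\'ar--Shepherd-Barron deformation spaces of a cyclic
quotient surface singularity. We determine these spaces as schemes, in
characteristic zero. The Viehweg space is cut out by an explicit list of
monomials and binomials. The Viehweg--Wahl space is the product of the
Koll\'ar--Shepherd-Barron space with a curvilinear fat point. We compute its
length, which can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Moduli theory admits only some of the flat families of stable surfaces. The
usual ways of selecting them ask that certain reflexive powers of the dualizing
sheaf be compatible with the family. Koll\'ar and Shepherd-Barron \cite{KSB} use
all powers, Viehweg \cite{Vie} uses the invertible ones, and Wahl \cite{Wah}
uses the dual. Altmann and Koll\'ar \cite{AK} compared these conditions over
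the dual numbers. Here we work over arbitrary Artinian bases.

\subsection{General setup}
Let $\K$ be an algebraically closed field of characteristic $0$. Throughout,
$(\Lambda,\idm)$ is a local Artinian $\K$-algebra with residue field $\K$.
Let $S$ be a quotient surface singularity of index $m$, and let $X$ be a flat
deformation of $S$ over $\Lambda$. For $g\in\Z$ consider the condition
$$
(*)_g\qquad \omega^{[g]}_{X/\Lambda}\longrightarrow\omega_S^{[g]}
\ \text{ is surjective.}
$$
As in \cite{AK}, we call $X$ a \emph{V-deformation} if $(*)_m$ holds, a
\emph{W-deformation} if $(*)_{-1}$ holds, a \emph{VW-deformation} if both hold,
and a \emph{qG-deformation} if $(*)_g$ holds for all $g$. These conditions
define closed formal subschemes
$$
\DqG(S)\subseteq\DVW(S)\subseteq\DV(S)\subseteq\Def(S)
$$
of the miniversal base space.

\subsection{Earlier work}
The scheme $\DqG(S)$ is smooth \cite{KSB} and is the reduction of $\DV(S)$,
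see \cite{AK,Kol23}. For cyclic quotients, the main theorem of \cite{AK} gives
the tangent spaces of all three subschemes. The same method gives tangent
spaces for pairs in \cite{Kol24}. For one-parameter smoothings of rational
singularities, the failure of $(*)_g$ is measured in \cite{PS}. We know of no
general description of $\DV(S)$ or $\DVW(S)$ beyond the first order.

\subsection{The case of cyclic quotient singularities}
Let $S=\mathbb A^2/\frac1n(1,q)$ with $0<q<n-1$, so $S$ is not Gorenstein.
Write $\frac n{n-q}=[a_2,\dots,a_{e-1}]$, where $e\ge4$ is the embedding
dimension. Let $0<q'<n$ be the inverse of $q$ modulo $n$. In \cite[2.5,
2.6]{AK}, $S$ is encoded by a rational interval whose end points have
denominator $m$. It is called \emph{grounded} if this interval has an integer in
its interior. For $\eps\ge\delta+2$ put
\begin{equation}\label{eq:P}
P_{\delta\eps}=
\begin{cases}
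t_{\delta+1}^{a_{\delta+1}}&\text{if }\eps=\delta+2,\\[2pt]
t_{\delta+1}^{a_{\delta+1}-1}\,t_{\delta+2}^{a_{\delta+2}-2}\cdots
t_{\eps-2}^{a_{\eps-2}-2}\,t_{\eps-1}^{a_{\eps-1}-1}&\text{if }\eps>\delta+2.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:A}
If $S$ is not grounded, then
$$
\DV(S)\cong\Spec\K[t_3,\dots,t_{e-2}]\big/
(P_{\delta\eps}\mid 2\le\delta,\ \delta+2\le\eps\le e-1).
$$
This is a fat point of length $\big((n-q)(n-q')-1\big)/n$.
The schemes $\DVW(S)$ and $\DqG(S)$ are reduced points.
\end{theorem}

\subsection{Grounded singularities}\label{introGrounded}
Now let the interval be $[-A,B]$ with $A,B>0$. There is a central index $\nu$,
with $a_\nu=\lfloor A\rfloor+\lfloor B\rfloor+2$. Put
$$
u=1-\{A\},\qquad w=\{B\},\qquad f=\nu-2,\qquad f'=e-1-\nu .
$$
Let $0=u_0<\dots<u_f=u$ consist of $u$ and its left ancestors in the
Stern--Brocot tree. Let $1=w_0>\dots>w_{f'}=w$ consist of $w$ and its right
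ancestors; see (\ref{SB}) and (\ref{groundedCones}). Denote the denominators of
$u_i$ and $w_j$ by $p_i$ and $p'_j$. We use the variables
$$
s_0,\dots,s_{a_\nu-2},\qquad x_0,\dots,x_{f-2},\qquad y_0,\dots,y_{f'-2},
$$
and we set $s_{a_\nu-1}=1$ and $x_{f-1}=y_{f'-1}=0$. If $k=\sum d_lp_l$ is the
greedy expansion of an integer $0\le k<m$, put $x^{[k]}=\prod x_l^{d_l}/d_l!$.
Define $y^{[k]}$ in the same way from the $p'_l$. For $i,j\ge1$ put
\begin{gather*}
G_{i0}=s_0\,x^{[p_i-1]},\qquad G_{0j}=s_0\,y^{[p'_j-1]},\\
G_{ij}=s_1\,x^{[p_i-1]}y^{[p'_j-1]}+C_{ij}\qquad\big((i,j)\ne(f,f')\big),
\end{gather*}
where $C_{ij}$ is defined as follows.
\begin{enumerate}
\item[(i)] Suppose that $u_i\le w_j$. Let $F\in[u_i,w_j]$ be the fraction with
the least denominator $\pi$. Then
$$
C_{ij}=\kappa_F^{-1}\,s_0^{\pi}\,x^{[p_i-\pi]}y^{[p'_j-\pi]},\qquad
\kappa_F=(m-1)\prod_H\big(m-p(H)\big).
$$
Here $H$ runs through $F$ and its ancestors in $(0,1)$, and $p(H)$ is the
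denominator of $H$.
\item[(ii)] Suppose that $u_i$ and $1-w_j$ both lie in
$(\frac{\rho}{\rho+1},\frac{\rho+1}{\rho+2}]$ for an integer $\rho\ge1$. Then
\begin{gather*}
C_{ij}=\phi_\rho\,s_0^2s_1^\rho\,x^{[p_i-\rho-2]}y^{[p'_j-\rho-2]},\\
\phi_\rho=(-1)^\rho\,\frac{m(m+1)\cdots(m+\rho-1)}{(m-1)(m-2)\cdots(m-\rho-2)}.
\end{gather*}
\item[(iii)] In all other cases $C_{ij}=0$.
\end{enumerate}

\begin{theorem}\label{thm:B}
If $S$ is grounded, then $\DV(S)$ is the subscheme of
$\operatorname{Spf}\K[[s,x,y]]$ defined by the following
$\binom{e-3}{2}-1$ monomials and binomials:
\begin{enumerate}
\item the $P_{\delta\eps}$ with $2\le\delta$, $\eps\le\nu$ or with
$\nu\le\delta$, $\eps\le e-1$, where $t_{\nu-1-i}=p_ix_i$ and
$t_{\nu+1+j}=-p'_jy_j$;
\item the $G_{ij}$ with $0\le i<f$, $0\le j<f'$ and $(i,j)\ne(0,0)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:C}
Let $S$ be grounded.
\begin{enumerate}
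\item If $\{A\}+\{B\}\ge1$, then $\DVW(S)=\DqG(S)$ is the smooth subscheme
$x=y=0$.
\item If $\{A\}+\{B\}<1$, then $\DqG(S)$ is the subscheme $x=y=s_0=0$, and
$$
\DVW(S)\cong\DqG(S)\times\Spec\K[s_0]/(s_0^N).
$$
Here $N$ is the least positive integer such that
$[Nw-\frac1m,\;Nu+\frac1m]$ contains an integer.
\item A deformation that satisfies $(*)_g$ for $g=m$, $-1$ and $-mB$ is a
qG-deformation.
\end{enumerate}
\end{theorem}

Passing to tangent spaces recovers the main theorem of \cite{AK}. There the VW-
and qG-spaces differ by at most one tangent direction. We will see in
(\ref{examples}) that the thickening in this direction can have arbitrarily
large length. Non-cyclic quotients, and the W-condition on its own, are not
determined here.

\subsection{Implications for moduli spaces}
Let $Y$ be a projective surface with cyclic quotient singularities. All the
conditions above are local. So $\DV(Y)$ is the preimage in $\Def(Y)$ of the
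product of the local spaces $\DV$, and likewise for VW. If there are no
local-to-global obstructions, for instance if $Y$ is del Pezzo
\cite[Prop.~3.1]{HP}, then our theorems give $\DV(Y)$ and $\DVW(Y)$ up to a
smooth factor.

\section{Cones, strings and fractions}

\subsection{Toric notation}
Write $S=\Spec\K[\sigma^\vee\cap M]$ and $U=S\setminus0$, and let $\chi^v$ be
the monomial of degree $v\in M$. The Hilbert basis $r^1,\dots,r^e$ satisfies
$r^{i-1}+r^{i+1}=a_ir^i$. Orient $M$ by $\det(r^i,r^{i+1})=1$. The linear forms
$\alpha=\det(r^1,\cdot)$ and $\beta=\det(\cdot,r^e)$ generate $\sigma$. The
values $\alpha(r^i)$ increase strictly, and the values $\beta(r^i)$ decrease
strictly. We have $\alpha(r^2)=\beta(r^{e-1})=1$, $\beta(r^2)=n-q$ and
$\alpha(r^{e-1})=n-q'$.

The central degree $\bar R=\frac mn(r^1+r^e)\in M$ satisfies
$\alpha(\bar R)=\beta(\bar R)=m$. Put
$$
\lambda=\tfrac1m\det(\cdot,\bar R)=\tfrac1n(\beta-\alpha),\qquad
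\lambda_i=\lambda(r^i).
$$
Then $1=\lambda_1>\lambda_2>\dots>\lambda_e=-1$. The singularity is grounded if
and only if $\lambda_\nu=0$ for some $\nu$. In that case $r^\nu=\bar R$, and
$3\le\nu\le e-2$ because $S$ is not Gorenstein.

\subsection{Strings}
A \emph{string} is a sequence $v_\delta,\dots,v_\eps$ in a lattice of rank two
such that consecutive members form bases and $v_{l-1}+v_{l+1}=a_lv_l$ with
$a_l\ge2$. Attach a variable $t_l$ of degree $v_l$ to each inner member. Formula
\eqref{eq:P} gives a monomial $P_{\delta'\eps'}$ for each substring with at
least three members. By telescoping, its degree is $v_{\delta'}+v_{\eps'}$. A
monomial is \emph{admissible} if no $P_{\delta'\eps'}$ divides it.

The next lemma is essentially the numeration system of Wunram \cite{Wun}. The
same patterns occur in the noncommutative algebras of Kalck and Karmazyn
\cite{KK}.

\begin{lemma}\label{lem:digits}
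Put $\ell_l=|\det(v_\delta,v_l)|$. The monomial $\prod t_l^{d_l}$ is admissible
if and only if $\sum d_l\ell_l$ is the greedy expansion of an integer less than
$\ell_\eps$. Taking degrees is a bijection from the admissible monomials onto
the lattice points of $[0,1)v_\delta+[0,1)v_\eps$.
\end{lemma}

\begin{proof}
Put $\Sigma_j=\sum_{l<j}d_l\ell_l$. The stated condition means $\Sigma_j<\ell_j$
for all $\delta<j\le\eps$. A multiple of $P_{\delta'\eps'}$ violates this at
$j=\eps'$.

Conversely, let $j$ be minimal with $\Sigma_j\ge\ell_j$. If
$d_{j-1}\ge a_{j-1}$, the monomial is not admissible. Otherwise minimality
forces $d_{j-1}=a_{j-1}-1$ and $\Sigma_{j-1}\ge\ell_{j-1}-\ell_{j-2}$. For
$\delta<l<j$, the inequality
$$
\Sigma_{l+1}\ge\ell_{l+1}-\ell_l=(a_l-2)\ell_l+\ell_l-\ell_{l-1}
$$
forces $d_l\ge a_l-2$. If $d_l=a_l-2$, it also gives
$\Sigma_l\ge\ell_l-\ell_{l-1}$. Since $\Sigma_{\delta+1}=0$, this descent ends
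at some $d_l\ge a_l-1$. So $P_{l-1,j}$ divides the monomial.

Thus there are $\ell_\eps$ admissible monomials, and their degrees are distinct.
Applying the bound to the string and to its reverse puts these degrees in the
parallelogram, which has $\ell_\eps$ lattice points.
\end{proof}

\subsection{The Stern--Brocot tree}\label{SB}
We identify a reduced fraction $h/p\in[0,1]$ with the vector $(p,h)$, and write
$p(H)$ for the first coordinate of a vector $H$. Each fraction $F\in(0,1)$ has
unique \emph{parents} $F^-<F<F^+$ with $F=F^-+F^+$ and $\det(F^-,F^+)=1$. Its
\emph{left ancestors} are $F^-,F^{--},\dots,0$, and its \emph{right ancestors}
are $F^+,F^{++},\dots,1$. We use the following standard facts, see
\cite[4.5]{GKP}.

The lattice points with $p>0$ and slope in $(F^-,F^+)$ are the $k_-F^-+k_+F^+$
with $k_\pm\ge1$. The fractions in $(F^-,F^+)$ are $F$ and those having $F$ as
an ancestor. Ancestry is transitive. A closed interval in $(0,1)$ with rational
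end points contains a unique fraction $F$ of least denominator, its
\emph{simplest fraction}, and the interval lies in $(F^-,F^+)$.

\subsection{Grounded cones}\label{groundedCones}
In the grounded case, \cite[2.6]{AK} gives
$$
r^1=m(r^{\nu-1}-ur^\nu),\qquad r^e=m(r^{\nu+1}-(1-w)r^\nu).
$$
To the left of the centre we encode $pr^{\nu-1}-hr^\nu$ by $(p,h)$. To the right
we encode $pr^{\nu+1}-(p-h)r^\nu$ by $(p,h)$. Then $r^{\nu-1-i}$ and
$r^{\nu+1+j}$ become vectors $L_i$ and $L'_j$, with $L_0=(1,0)$ and
$L'_0=(1,1)$. Consecutive ones form bases and have increasing denominators.
Hence $L_i$ and $L'_j$ are the fractions $u_i$ and $w_j$ of
(\ref{introGrounded}). Also $m\lambda_{\nu-1-i}=p_i$ and
$m\lambda_{\nu+1+j}=-p'_j$.

Give $x_l$ the degree $L_l$ and $y_l$ the degree $L'_l$. By
Lemma~\ref{lem:digits}, the admissible monomials in $x_0,\dots,x_{i-1}$ are,
up to scalars, the $x^{[p_i-p]}$ with $1\le p\le p_i$, and likewise for $y$.
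Their degrees are
\begin{equation}\label{eq:deg}
\deg x^{[p_i-p]}=L_i-(p,\lceil pu_i\rceil),\qquad
\deg y^{[p'_j-p]}=L'_j-(p,\lfloor pw_j\rfloor).
\end{equation}
For $i\ge1$, the \emph{descent} of $L_i$ is the sequence
$L_i,L_i^+,L_i^{++},\dots,(1,1)$. Each step subtracts the left parent. So the
descent subtracts $L_{i-1}$ exactly $a_{\nu-i}-1$ times, and then $L_l$ exactly
$a_{\nu-1-l}-2$ times for $l=i-2,\dots,0$. This has two consequences. The steps
taken before reaching a member $H$ make up the monomial $x^{[p_i-p(H)]}$. And
the monomials \eqref{eq:P} of the left string that involve $x_0$ are, up to
scalars, the $x_0x^{[p_l-1]}$ with $l\ge1$. The mirror statements hold for
$L'_j$ and its left ancestors.

\section{The dualizing sheaf on deformations of $S$}

Equations for $\Def(S)$ are known from the work of Arndt, Brohme and Hamm, see
\cite{Ste}. The relations \eqref{eq:chain} below have the shape found there. We
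need a description that keeps track of $2$-forms, and we derive it directly. As
in \cite[\S3]{AK}, we deform $U$ first.

\subsection{Chains}
A \emph{chain} $D$ over $\Lambda$ consists of elements $t_3,\dots,t_{e-2}\in\idm$
and monic polynomials $Z_2,\dots,Z_{e-1}\in\Lambda[z]$ with $\deg Z_i=a_i$ and
$Z_i\equiv z^{a_i}$ modulo $\idm$. Put $t_1=t_2=t_{e-1}=t_e=0$. In
$\CT=\Lambda[z_1^{\pm1},z_2^{\pm1}]$ define units $z_i$ and $\bar z_i=z_i+t_i$ by
\begin{equation}\label{eq:chain}
\bar z_{i-1}\,z_{i+1}=Z_i(z_i)\qquad(2\le i\le e-1).
\end{equation}
Both reduce to $\chi^{r^i}$ modulo $\idm$. For $2\le i\le e$ the pair
$(\bar z_{i-1},z_i)$ is a system of Laurent coordinates on $\CT$, called
\emph{chart $i$}. Let $\chi_i^v$ be its monomial of degree $v$, and put
$\Omega_i=d\log\bar z_{i-1}\wedge d\log z_i$. From \eqref{eq:chain} we get
\begin{equation}\label{eq:wall}
\begin{split}
\chi_{l+1}^v&=\chi_l^v\,\big(Z_l(z_l)/z_l^{a_l}\big)^{\det(r^l,v)}\,
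(1+t_l/z_l)^{\det(v,r^{l+1})},\\
\Omega_{l+1}&=(1+t_l/z_l)^{-1}\,\Omega_l .
\end{split}
\end{equation}
For $2\le i\le e-1$ put $\omega_i=z_i\Omega_i=\bar z_i\Omega_{i+1}$. The setup is
symmetric under \emph{reversal}. This reverses the indices, exchanges $z_i$ with
$\bar z_i$, and changes the signs of $t_i$, $\lambda$ and all the forms.

Put $\CP_i=\Lambda[\bar z_i^{\pm1},z_{i+1}]$ and
$\CQ_j=\Lambda[\bar z_{j-1},z_j^{\pm1}]$. Since the $t_l$ are nilpotent, the bars
can be omitted here. Gluing $\Spec\CP_1$ and $\Spec\CQ_e$ along $\Spec\CT$ gives
a deformation $U_D$ of $U$. Its relative dualizing sheaf $\omega$ is generated
by $\omega_2$ on the first piece and by $\omega_{e-1}$ on the second. So
$\chi_2^v\Omega_2^g$ is regular on the first piece exactly when $\alpha(v)\ge g$,
and $\chi_e^v\Omega_e^g$ is regular on the second exactly when $\beta(v)\ge g$.
A section over $\CT$ is \emph{regular} if it extends to $U_D$. On the closed
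fibre, $H^1(U,\omega^g)$ has the basis $\chi^v\Omega^g$ with
$\alpha(v),\beta(v)<g$.

We often use the following fact, which follows by induction on the length of
$\Lambda$. Suppose that some sections of a line bundle on a flat deformation
restrict to a spanning set of the sections on the closed fibre. Then they
generate the $\Lambda$-module of all sections, and this module is flat and
commutes with base change.

\subsection{Residues}
For a $2$-form $\varphi$ over $\CT$, let $\Res\varphi\in\Lambda$ be the constant
term of $\varphi/\Omega_i$ in chart $i$. It does not depend on $i$. Indeed, in
each chart the forms with constant term zero are the exact forms, and
$\Omega_{l+1}/\Omega_l$ has constant term $1$ in chart $l$. A form that is
regular on either piece of $U_D$ has residue zero.

\subsection{Regular chains}
Let $\Lambda'\to\Lambda$ be a surjection with one-dimensional kernel, and let
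$D'$ lift $D$. Let $\varphi$ be one of the $z_j$ or $\omega_j$, and assume that
it is regular for $D$. Denote by $o(\varphi)$ the obstruction to lifting it to
$U_{D'}$. It lies in $H^1(U,\CO)$ or $H^1(U,\omega)$.

\begin{lemma}\label{lem:polar}
Every term of $o(\varphi)$ has degree $r^j-R$, where $R$ is a nonempty sum of
elements of $\{r^2,\dots,r^{j-1}\}$ or of $\{r^{j+1},\dots,r^{e-1}\}$. If
$o(\varphi)=0$, then $\varphi$ itself is regular for $D'$.
\end{lemma}

\begin{proof}
The class $o(\varphi)$ is the difference of the polar parts of $\varphi$ in
charts $2$ and $e$, computed for $D'$. By \eqref{eq:wall} and its reversal,
these consist of terms of the first and of the second kind, respectively. A term
of the first kind has $\beta(r^j-R)<0$, and one of the second kind has
$\alpha(r^j-R)<0$. So every polar term is a multiple of a basis vector of $H^1$.
No degree is of both kinds, so nothing cancels.
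\end{proof}

\begin{proposition}\label{prop:regular}
The following are equivalent for a chain $D$.
\begin{enumerate}
\item Every function on $U$ lifts to $U_D$.
\item All $z_j$ are regular.
\item $\Res(z_j\omega_i)=0$ for $1\le j\le e$ and $2\le i\le e-1$.
\end{enumerate}
If they hold, then $X_D=\Spec\Gamma(U_D,\CO)$ is a flat deformation of $S$, and
all $\omega_i$ are regular.
\end{proposition}

We call such a chain \emph{regular}.

\begin{proof}
Clearly (2) implies (1), and (1) makes $X_D$ flat. Assume (1). Since $S$ is
Cohen--Macaulay, $\omega_{X_D/\Lambda}$ commutes with base change. So all the
obstructions in Lemma~\ref{lem:polar} vanish. By induction on the length of
$\Lambda$, all $z_j$ and $\omega_i$ are regular. This gives (2) and (3).

Assume (3). For $i<j$ we prove by induction on $j-i$ that
\begin{align*}
&z_j\in\CP_i,&&\text{and }z_j\in z_{i+1}\CP_i\text{ if }i\ge2,\\
&\bar z_i\in\CQ_j,&&\text{and }\bar z_i\in\bar z_{j-1}\CQ_j\text{ if }j\le e-1.
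\end{align*}
This implies (2), and it is trivial for $j=i+1$. For $j\ge i+2$ we claim that
$\bar z_iz_j$ is a polynomial $\Psi$ in $z_{i+1},\dots,z_{j-1}$. For $j=i+2$ this
is \eqref{eq:chain}. For $j\ge i+3$, induction gives
$$
\bar z_iz_j=Z_{i+1}(z_{i+1})\frac{z_j}{z_{i+2}}
=Z_{j-1}(z_{j-1})\frac{\bar z_i}{\bar z_{j-2}}\in\CP_{i+1}\cap\CQ_{j-1}.
$$
The elements $z_{i+1},\dots,z_{j-1}$ lie in this intersection. Their reductions
generate the corresponding intersection over $\K$, which is the toric ring of
the cone $\langle r^{i+1},r^{j-1}\rangle$. So they generate
$\CP_{i+1}\cap\CQ_{j-1}$, and the claim follows.

By induction, $z_j=\Psi/\bar z_i\in\CP_i$. If $i\ge2$, then $\Psi\equiv\Psi(0)$
modulo $z_{i+1}\CP_i$. Hence
$\Psi(0)=\Res(\bar z_iz_j\Omega_{i+1})=\Res(z_j\omega_i)=0$, and
$z_j\in z_{i+1}\CP_i$. The assertions about $\bar z_i$ follow by reversal.
\end{proof}

\subsection{Versality}

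\begin{theorem}\label{thm:versal}
The formal scheme of regular chains, with the family $X_D$, is a miniversal
deformation of $S$.
\end{theorem}

\begin{proof}
For a linear form $\zeta\colon M\to\K$ put $\partial_\zeta\chi^v=\zeta(v)\chi^v$.
By \cite[3.1]{AK}, $H^1(U,\theta_U)$ is the direct sum of the spaces of classes
$\chi^{-R}\partial_\zeta$, for $R\in M\cap\innt\sigma^\vee$. Here $\zeta$ is
taken modulo $\alpha$ if $\alpha(R)=1$, and modulo $\beta$ if $\beta(R)=1$. By
\eqref{eq:wall}, varying the coefficients of $Z_l$ and varying $t_l$ change the
gluing by the classes
\begin{equation}\label{eq:classes}
\begin{aligned}
&\chi^{-kr^l}\partial_{\det(r^l,\cdot)}&&(2\le l\le e-1,\ 1\le k\le a_l),\\
&\chi^{-r^l}\partial_{\det(\cdot,r^{l+1})}&&(3\le l\le e-2).
\end{aligned}
\end{equation}
These are linearly independent, so the tangent map is injective. It remains to
prove versality.

Let $D$ be regular over $\Lambda$. Let $X'$ extend $X_D$ over $\Lambda'$, where
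$\Lambda'\to\Lambda$ has one-dimensional kernel. Choose any lift $D'$. The
extensions $U_{D'}$ and $X'\setminus0$ differ by a class
$\vartheta\in H^1(U,\theta_U)$. Since $z_j$ lifts to $X'$, we have
$\vartheta(\chi^{r^j})=\pm o(z_j)$. Let $\chi^{-R}\partial_\zeta$ be a component
of $\vartheta$. Then $\zeta(r^j)=0$ whenever $R-r^j\in\innt\sigma^\vee$ and
$o(z_j)$ has no term of degree $r^j-R$.

Suppose that $R$ is interior to the cone $\langle r^l,r^{l+1}\rangle$. By
Lemma~\ref{lem:polar}, $o(z_j)$ has no such term for $j=l,l+1$. Usually both
differences $R-r^j$ lie in $\innt\sigma^\vee$, and then $\zeta=0$. The exceptions
are $l=1$, $\alpha(R)=1$ and $l=e-1$, $\beta(R)=1$. There we still get
$\zeta(r^1)=0$, respectively $\zeta(r^e)=0$, which kills the class.

Suppose that $R=kr^l$ with $2\le l\le e-1$. If $k\ge2$, then
Lemma~\ref{lem:polar} gives $\zeta(r^l)=0$. Terms of degree $r^{l+1}-kr^l$ in
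$o(z_{l+1})$ can only come from the coefficients of $Z_l$ in
$z_{l+1}=Z_l(z_l)/\bar z_{l-1}$, so they have $k\le a_l$. If $k>a_l$, then
$R-r^{l+1}=r^{l-1}+(k-a_l)r^l$ is interior, and so $\zeta=0$.

Thus $\vartheta$ is a combination of the classes \eqref{eq:classes}. After
changing $D'$ we have $U_{D'}\cong X'\setminus0$, compatibly with the given
isomorphism over $\Lambda$. Then $D'$ is regular. Since $S$ has depth two at
$0$, we get $X'=X_{D'}$.
\end{proof}

\section{V-deformations}

\subsection{The V-condition}
For a regular chain, the V-condition splits into one identity for each index.

\begin{proposition}\label{prop:V}
A regular chain gives a V-deformation if and only if
\begin{equation}\label{eq:V}
\begin{aligned}
Z_l(z)&=z^{a_l}(1+t_l/z)^{\gamma_l},\quad
\gamma_l=\frac{1+\lambda_{l+1}}{\lambda_l},&&\text{when }\lambda_l\ne0,\\
t_l&=0&&\text{when }\lambda_l=0 .
\end{aligned}
\end{equation}
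\end{proposition}

\begin{proof}
Put $\Theta_l=\chi_l^{\bar R}\Omega_l^m$. Then $\Theta_2$ and $\Theta_e$ generate
$\omega^m$ on the two pieces of $U_D$, and both reduce to the generator of
$\omega_S^{[m]}$. By \eqref{eq:wall},
$$
\tfrac1m\log(\Theta_e/\Theta_2)=\sum_{l=2}^{e-1}\psi_l(z_l),
$$
where
$$
\psi_l=\lambda_l\log(Z_l/z^{a_l})-(1+\lambda_{l+1})\log(1+t_l/z)
\in z^{-1}\idm[z^{-1}].
$$
Condition \eqref{eq:V} says that all $\psi_l$ vanish. If so, then
$\Theta_2=\Theta_e$ lifts the generator.

Conversely, if the generator lifts, then $\sum\psi_l(z_l)\in\CP_1+\CQ_e$. The
forms $z_j^{k-1}\omega_j$ with $k\ge1$ are regular, so
$\Res\big(z_j^{k-1}\omega_j\sum\psi_l(z_l)\big)=0$. Let $\idc$ be the ideal
generated by the coefficients of all $\psi_l$. Modulo $\idm\idc$, this residue is
the coefficient of $z^{-k}$ in $\psi_j$. Hence $\idc=\idm\idc$, and $\idc=0$.
\end{proof}

Let $3\le l\le e-2$. If $\lambda_l>0$, then
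$\gamma_l-a_l=(1-\lambda_{l-1})/\lambda_l>0$. If $\lambda_l<0$, then
$\gamma_l<0$. So
\begin{equation}\label{eq:gamma}
\gamma_l\notin[0,a_l]\qquad(\lambda_l\ne0).
\end{equation}
A regular chain has $Z_l(0)=\Res(z_{l+1}\omega_{l-1})=0$. For $\lambda_l\ne0$,
\eqref{eq:V} and \eqref{eq:gamma} then give $t_l^{a_l}=0$. Conversely, this
equation makes the right side of \eqref{eq:V} a polynomial. At the central index
we write
$$
Z_\nu=zW,\qquad W=s_0+s_1z+\dots+s_{a_\nu-1}z^{a_\nu-1}.
$$
So $\DV(S)$ has as coordinates the $t_l$ with $\lambda_l\ne0$ and, if $S$ is
grounded, the $s_k$. Its equations are the $t_l^{a_l}$ and the residues of
Proposition~\ref{prop:regular}. The residues $\Res(z_j\omega_i)$ with
$|i-j|\le1$ vanish identically. Since $\Res\omega_i=0$, we may replace $z_j$ by
$\bar z_j$ in any of them.

\subsection{One-sided equations}
For $\lambda_l\ne0$, formula \eqref{eq:wall} now reads
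\begin{equation}\label{eq:wallV}
\chi_{l+1}^v=\chi_l^v\,(1+t_l/z_l)^{(\det(r^l,v)+\lambda(v))/\lambda_l}.
\end{equation}
For the form $\chi^v_{l+1}\Omega_{l+1}$ the exponent is smaller by one.

Call a pair $\delta,\eps$ with $\eps\ge\delta+2$ \emph{one-sided} if no central
index lies strictly between them.

\begin{proposition}\label{prop:onesided}
The residues $\Res(z_\eps\omega_\delta)$ and $\Res(\bar z_\delta\omega_\eps)$ of
the one-sided pairs generate the same ideal as the $P_{\delta\eps}$ of the
one-sided pairs with $2\le\delta$ and $\eps\le e-1$.
\end{proposition}

\begin{proof}
The first residue is the coefficient of $\bar z_\delta^{-1}$ in the expansion of
$z_\eps$ in chart $\delta+1$. By \eqref{eq:wallV} it is a polynomial in
$t_{\delta+1},\dots,t_{\eps-1}$, homogeneous of degree $r^\delta+r^\eps$. By
reversal, so is the second. By Lemma~\ref{lem:digits}, no monomial of this
degree is admissible. So both residues are scalar multiples of $P_{\delta\eps}$
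modulo the $P_{\delta'\eps'}$ of shorter substrings.

If $\delta=1$ or $\eps=e$, then $P_{\delta\eps}=0$. Otherwise write
$P_{\delta\eps}=\prod t_l^{d_l}$. In the expansion that produces this monomial,
\eqref{eq:wallV} is applied to $v=r^\eps$ for $l=\eps-1$, and to
$v=r^{l+1}-r^l$ for smaller $l$. So its coefficient in the first residue is
$$
\binom{\gamma_{\eps-1}}{d_{\eps-1}}\prod_{\delta<l<\eps-1}\binom{\gamma_l-1}{d_l}.
$$
This is nonzero by \eqref{eq:gamma}. Induction on $\eps-\delta$ finishes the
proof.
\end{proof}

If $S$ is not grounded, every pair is one-sided. This gives the presentation in
Theorem~\ref{thm:A}. By Lemma~\ref{lem:digits}, the length is
$$
\det(r^2,r^{e-1})=\big(\beta(r^2)\alpha(r^{e-1})-1\big)/n
=\big((n-q)(n-q')-1\big)/n .
$$

\subsection{Residues across the centre}\label{mixed}
Let $S$ be grounded. We work modulo the one-sided equations, so inadmissible
monomials in $x$ or in $y$ vanish. Put $\xi=\bar z_{\nu-1}$, $z=z_\nu$,
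$\eta=z_{\nu+1}$ and $\Omega=\Omega_\nu=\Omega_{\nu+1}$. Then $\xi\eta=zW$. By
\eqref{eq:wallV}, its reversal and \eqref{eq:deg},
\begin{align*}
\bar z_{\nu-1-i}&=\sum_{p=1}^{p_i}c_{i,p}\,x^{[p_i-p]}\,\xi^pz^{-\lceil pu_i\rceil},\\
z_{\nu+1+j}&=\sum_{p=1}^{p'_j}c'_{j,p}\,y^{[p'_j-p]}\,\eta^pz^{\lfloor pw_j\rfloor-p}.
\end{align*}
The functions $\omega_{\nu-1-i}/\Omega$ and $\omega_{\nu+1+j}/\Omega$ have
expansions of the same form, with coefficients $\tilde c_{i,p}$ and
$\tilde c'_{j,p}$.

These numbers are products along paths, much like the coefficients of the broken
lines in \cite{GHK}. Start at $L_i$, and subtract one $L_l$ for each factor $x_l$
of $x^{[p_i-p]}$, in decreasing order of $l$. Give the step $H\mapsto H-L_l$ the
weight
\begin{equation}\label{eq:weights}
\begin{aligned}
&m\,|\det(L_l,H)|-p(H)&&\text{for }c_{i,p},\\
&m\,|\det(L_l,H)|-p(H-L_l)&&\text{for }\tilde c_{i,p}.
\end{aligned}
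\end{equation}
The coefficient is the product of the weights, and the same rule holds on the
right. To see this, note that the variables $x$ and $y$ are the
$\tau_l=t_l/(m\lambda_l)$. For $l>\nu$, the $d$-th term of the binomial series in
\eqref{eq:wallV} has the coefficient
$$
\frac{\tau_l^d}{d!}\prod_{k=0}^{d-1}\big(m\det(r^l,v)+m\lambda(v-kr^l)\big),
$$
and $m\lambda$ is minus the coordinate $p$. For forms, $k$ runs from $1$ to $d$.
The left side follows by reversal. Along a descent all determinants are $\pm1$.
In particular, $\tilde c_{i,1}c'_{j,1}\ne0$ if $i<f$ and $j<f'$.

Write $[z^k]$ for the coefficient of $z^k$. For $1\le p\le\min(p_i,p'_j)$ put
$$
k_p=\lceil pu_i\rceil-\lfloor pw_j\rfloor,\qquad
T_p=x^{[p_i-p]}\,y^{[p'_j-p]}\,[z^{k_p}]W^p .
$$
Substituting $\eta=zW/\xi$, we find that the remaining residues are
\begin{align*}
E_{ij}&=\Res(z_{\nu+1+j}\,\omega_{\nu-1-i})=\sum_p\tilde c_{i,p}c'_{j,p}T_p&&(i<f),\\
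E'_{ij}&=\Res(\bar z_{\nu-1-i}\,\omega_{\nu+1+j})=\sum_pc_{i,p}\tilde c'_{j,p}T_p&&(j<f').
\end{align*}
Both vanish for $(i,j)=(0,0)$. Order the pairs $(i,j)$ componentwise. Let
$\equiv$ denote congruence modulo the one-sided equations and the $G_{i'j'}$
with $(i',j')<(i,j)$.

\begin{proposition}\label{prop:mixed}
For $(i,j)\ne(0,0),(f,f')$ we have
$$
E_{ij}\equiv\tilde c_{i,1}c'_{j,1}\,G_{ij},\qquad
E'_{ij}\equiv c_{i,1}\tilde c'_{j,1}\,G_{ij}.
$$
\end{proposition}

\subsection{Proof of Proposition \ref{prop:mixed}}
Reversal replaces $(u_i,w_j)$ by $(1-w_j,1-u_i)$ and preserves the definition of
$G_{ij}$. So it suffices to treat $E_{ij}$. If $i=0$ or $j=0$, there is only the
term $T_1=G_{ij}$. Let $i,j\ge1$. Then $T_1=s_1x^{[p_i-1]}y^{[p'_j-1]}$, and
$T_p$ is divisible by $s_0^{p-k_p}$.

\begin{lemma}\label{lem:survive}
Let $p\ge2$. Then $s_0\,x^{[p_i-p]}y^{[p'_j-p]}\equiv0$ unless
$\lceil pu_i\rceil=\lceil(p-1)u_i\rceil$ and
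$\lfloor pw_j\rfloor=\lfloor(p-1)w_j\rfloor+1$, that is, unless $k_{p-1}=k_p+1$.
\end{lemma}

\begin{proof}
If the first equality fails, then $x_0x^{[p_i-p]}$ is not admissible, by
\eqref{eq:deg}. So it is divisible by a monomial \eqref{eq:P} involving $x_0$.
By (\ref{groundedCones}), some $x^{[p_l-1]}$ with $1\le l\le i$ divides
$x^{[p_i-p]}$, and we use $G_{l0}$. The second equality is treated in the same
way.
\end{proof}

Let $F$ be the simplest fraction in the closed interval between $u_i$ and $w_j$,
and let $\pi=p(F)$. Then $2\le\pi\le\min(p_i,p'_j)<m$.

\subsubsection{The case $u_i\le w_j$}
Here $k_p=1-\#(\Z\cap[pu_i,pw_j])\le1$. By Lemma~\ref{lem:survive}, $T_p\equiv0$
if $p\ge2$ and $k_p=1$. This leaves $T_1$, the term
$T_\pi=s_0^\pi x^{[p_i-\pi]}y^{[p'_j-\pi]}$, and terms $T_p=s_0^p\mu$ with
$p>\pi$, $k_p=0$ and $\mu=x^{[p_i-p]}y^{[p'_j-p]}$. We show that the last ones
vanish.

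For $(0,0)\ne(i',j')<(i,j)$ let $\pi'\le\pi$ be the least denominator in
$[u_{i'},w_{j'}]$. Put $Q_{i'j'}=x^{[p_{i'}-\pi']}y^{[p'_{j'}-\pi']}$. Multiplying
$G_{i'j'}$ by $s_0$ shows that $s_0^{\pi+1}Q_{i'j'}\equiv0$. So it suffices to
find a $Q_{i'j'}$ that divides $\mu$.

Since $\pi<p\le\min(p_i,p'_j)$, we have $F^-<u_i<F<w_j<F^+$. Thus $F^-=L_{i_0}$
and $F^+=L'_{j_0}$ with $i_0<i$ and $j_0<j$. For $l<i_0$, the right parent of
$L_{l+1}$ is a right ancestor of $F$. So it is some $L'_{j'}$ with $j'\le j_0$.
It is the simplest fraction in $[u_{l+1},w_{j'}]$, whence $Q_{l+1,j'}=x_l$. In
the same way, each $y_l$ with $l<j_0$ is one of the $Q_{i'j'}$. We may therefore
assume that none of these variables occurs in $\mu$.

We have $L_{i_0+1}=F^++bF^-$ and $L'_{j_0+1}=F^-+b'F^+$ for some integers
$b,b'$. The inequalities $L_{i_0+1}<F<L'_{j_0+1}$ give $b,b'\ge2$. Hence
$$
L_i,\ \dots,\ L_{i_0},\ -L'_{j_0},\ \dots,\ -L'_j
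$$
is a string. Give $y_l$ the degree $-L'_l$ for the moment. As $k_p=0$, the degree
of $\mu$ is $L_i-L'_j$. By Lemma~\ref{lem:digits}, $\mu$ is divisible by the
monomial $P$ of some substring. The two factors of $\mu$ are admissible for
their own strings. So this substring runs from some $L_{i'}$ to some
$-L'_{j'}$, and both factors of $P$ are admissible as well.

If $i'>i_0$ and $j'>j_0$, telescoping shows that the factors of $P$ have degrees
$L_{i'}-F$ and $F-L'_{j'}$, and $F$ is the simplest fraction in
$[u_{i'},w_{j'}]$. If $i'=i_0$, then $P$ involves only $y$, its degree is
$F^--L'_{j'}$, and the simplest fraction is $F^-$. The case $j'=j_0$ is
symmetric. In each case $P=Q_{i'j'}$ up to a scalar. Finally
$(i',j')\ne(i,j)$, since $x^{[p_i-\pi]}$ cannot divide $x^{[p_i-p]}$. So
$T_p\equiv0$.

The descents of $L_i$ and $L'_j$ both pass through $F$. By \eqref{eq:weights},
the rest of the first contributes $m-p(H)$ to $\tilde c_{i,1}$ for each right
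ancestor $H$ of $F$. The rest of the second contributes $m-p(H)$ to $c'_{j,1}$
for $H=F$ and for each left ancestor $H\ne0$ of $F$. Thus
$\tilde c_{i,1}c'_{j,1}=\kappa_F\,\tilde c_{i,\pi}c'_{j,\pi}$, as required.

\subsubsection{The case $u_i>w_j$ and $\pi\ge3$}
Whenever $u_i>w_j$, we have $F=L_{i_0}=L'_{j_0}$ with $(i_0,j_0)<(i,j)$. The
relation $G_{i_0j_0}$ gives
\begin{equation}\label{eq:spi}
s_0^\pi\equiv-\kappa_F\,s_1x^{[\pi-1]}y^{[\pi-1]},\qquad s_0^{\pi+1}\equiv0 .
\end{equation}
Moreover $k_p=1+\#(\Z\cap(pw_j,pu_i))$.

Now let $\pi\ge3$, so that $C_{ij}=0$. Put $b_\pm=p(F^\pm)$. These numbers are
coprime, with sum $\pi$ and product at least $2$. By (\ref{SB}), each integer in
$(pw_j,pu_i)$ gives a positive solution of $k_-b_-+k_+b_+=p$. Two solutions
differ by a multiple of $(b_+,-b_-)$. Hence
$$
k_p\ge2\quad\Longrightarrow\quad p\ge\pi+2(k_p-2).
$$
So $k_p<p$ for all $p\ge2$. Suppose that $p\ge2$ and $T_p\not\equiv0$.
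Lemma~\ref{lem:survive} gives $k_{p-1}=k_p+1$, and therefore
$p-k_p\ge\pi+k_p-1$. By \eqref{eq:spi} we must have $k_p=1$, $p=\pi+1$ and
$k_\pi=2$. Then $w_j<F<u_i$, and the equalities in Lemma~\ref{lem:survive} give
$$
(p,\lceil pu_i\rceil)=F+(1,1),\qquad(p,\lfloor pw_j\rfloor)=F+(1,0).
$$
Substitute \eqref{eq:spi} for $s_0^\pi$ in $T_p$. We obtain a monomial in $x$ of
degree $L_i-(2,2)$ and a monomial in $y$ of degree $L'_j-(2,0)$. By
\eqref{eq:deg}, they can both be admissible only if $w_j<\frac12<u_i$. This
contradicts $\pi\ge3$. So only $T_1$ remains.

\subsubsection{The case $u_i>w_j$ and $\pi=2$}
Here $s_0^3\equiv0$. Define $\rho,\rho'\ge0$ by
$$
u_i\in\big(\tfrac{\rho}{\rho+1},\tfrac{\rho+1}{\rho+2}\big],\qquad
1-w_j\in\big(\tfrac{\rho'}{\rho'+1},\tfrac{\rho'+1}{\rho'+2}\big].
$$
They are not both zero. We have
$p-k_p=\lfloor p(1-u_i)\rfloor+\lfloor pw_j\rfloor$. The two summands first
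become positive at $p=\rho+2$ and at $p=\rho'+2$.

For $p\le\min(\rho,\rho')+1$ we have $k_p=p$. By Lemma~\ref{lem:survive}, we may
then replace $[z^p]W^p$ by $s_1^p$. For larger $p$, the term $T_p$ can survive
only if both summands jump at $p$ and their sum is at most $2$. This means
$\rho=\rho'$ and $p=\rho+2$. In that case
$[z^\rho]W^{\rho+2}\equiv\binom{\rho+2}{2}s_0^2s_1^\rho$.

The descent of $L_i$ passes through $H=(\rho+2,\rho+1)$, and $L_l=(l+1,l)$ for
$l\le\rho$. Its last step subtracts $L_\rho$. Replacing the smallest part of a
greedy expansion by a smaller $p_l$ keeps it greedy. So for $1\le p\le\rho+1$,
the path of $x^{[p_i-p]}$ follows the descent to $H$ and then subtracts
$L_{\rho+1-p}$. Since $\det(L_{\rho+1-p},H)=p$, formula \eqref{eq:weights} and
its mirror give
$$
\tilde c_{i,p}=(m-1)p\;\tilde c_{i,\rho+2},\qquad
c'_{j,p}=(mp-\rho'-2)\,c'_{j,\rho'+2}
$$
for $p\le\min(\rho,\rho')+1$. Therefore $E_{ij}\equiv\tilde c_{i,1}c'_{j,1}T_1+
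\tilde c_{i,\rho+2}c'_{j,\rho'+2}\,x^{[p_i-\rho-2]}y^{[p'_j-\rho'-2]}\,\Sigma$,
where
$$
\Sigma=\sum_{p=2}^{\min(\rho,\rho')+1}(m-1)p\,(mp-\rho'-2)\,
s_1^p\,x_{\rho+1-p}\,y_{\rho'+1-p}
+\delta_{\rho\rho'}\binom{\rho+2}{2}s_0^2s_1^\rho
$$
and $\delta_{\rho\rho'}$ is the Kronecker symbol.

For $l<\rho$ and $l'<\rho'$, the relation $G_{l+1,l'+1}$ gives
$s_1x_ly_{l'}\equiv0$ if $l\ne l'$, and $s_1x_ly_l\equiv-\phi_ls_0^2s_1^l$. Here
$\phi_0=1/((m-1)(m-2))=\kappa_{1/2}^{-1}$. If $\rho\ne\rho'$, then $\Sigma\equiv0$
and we are done.

Let $\rho=\rho'$. Then $\rho+2\le\min(p_i,p'_j)<m$. We need to show that
$\Sigma\equiv(m-1)(m-\rho-2)\phi_\rho s_0^2s_1^\rho$. This follows from the
identity
\begin{equation}\label{eq:phi}
\sum_{p=1}^{\rho+1}(m-1)p\,(mp-\rho-2)\,\phi_{\rho+1-p}=\binom{\rho+2}{2}.
\end{equation}
To prove it, note that $(m-2-l)\phi_l=-(m-1+l)\phi_{l-1}$. For
$\Phi=\sum_{l\le\rho}\phi_lT^l$ this recursion and the value of $\phi_0$ say that
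$$
(m-1)\Big((m-1)(1+T)\Phi-(1-T)\tfrac{d}{dT}(T\Phi)\Big)=1\pmod{T^{\rho+1}}.
$$
Multiply by $T/(1-T)^3$ and use $\sum pT^p=T/(1-T)^2$ and
$\sum p^2T^p=T(1+T)/(1-T)^3$. Comparing coefficients of $T^{\rho+1}$ gives
\eqref{eq:phi}.\qed

\subsection{Proof of Theorem \ref{thm:B}}
Proposition~\ref{prop:onesided} gives the equations (1). For $i<f$ and $j<f'$ we
have $\tilde c_{i,1}c'_{j,1}\ne0$. So by Proposition~\ref{prop:mixed} and
induction, the residues $E_{ij}$ and $E'_{ij}$ with these indices add exactly
the equations (2).

Let $i=f$ and $j<f'$. Each term of $G_{fj}$ contains a factor $x^{[m-p(H)]}$,
where $H$ is a right ancestor of $L_f$. Such a factor is divisible by
$x_{f-1}=0$. So $G_{fj}=0$, and likewise $G_{if'}=0$ for $i<f$. By
Proposition~\ref{prop:mixed}, the corresponding residues add nothing. There is no
residue for $(f,f')$.

Finally, the equations correspond to the pairs $2\le\delta$,
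$\delta+2\le\eps\le e-1$ other than $(\nu-1,\nu+1)$, which gives their
number.\qed

\section{qG- and VW-deformations}

\subsection{The W-condition removes the translations}
Condition $(*)_g$ for $X_D$ says that every section of $\omega_U^g$ lifts to
$U_D$.

\begin{lemma}\label{lem:W}
If $X_D$ is a W-deformation, then all $t_l$ vanish.
\end{lemma}

\begin{proof}
Let $\idc=(t_3,\dots,t_{e-2})$. Over $\Lambda/\idc$ all $\Omega_l$ agree, and
their inverse is a regular section of $\omega^{-1}$. By $(*)_{-1}$ it lifts to
$\Lambda/\idm\idc$. By \eqref{eq:wall}, the obstruction to doing so is
$$
\pm\sum_{l=3}^{e-2}t_l\,\chi^{-r^l}\Omega^{-1}\in
\idc/\idm\idc\otimes H^1(U,\omega^{-1}).
$$
For these $l$ we have $\alpha(r^l),\beta(r^l)\ge2$. So the classes
$\chi^{-r^l}\Omega^{-1}$ are linearly independent. Hence $\idc=\idm\idc$, and
$\idc=0$.
\end{proof}

If $S$ is not grounded, the $t_l$ are the only coordinates on $\DV(S)$. This
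completes the proof of Theorem~\ref{thm:A}.

\subsection{All powers of the dualizing sheaf}
Let $S$ be grounded. Consider a chain with all $t_l=0$, with $Z_\nu=zW$, and with
$Z_l=z^{a_l}$ for $l\ne\nu$. We do not assume that it is regular. For $p\ge0$ put
$$
d_g(p)=\lceil pu+\tfrac gm\rceil-\lceil pw+\tfrac gm\rceil .
$$
If $u\le w$, then $d_g(p)\le0$. If $u>w$, then $d_g(p)$ counts the integers in
$[pw+\frac gm,\,pu+\frac gm)$. In that case let $N_g$ be the least $p$ with
$d_g(p)>0$.

\begin{proposition}\label{prop:allg}
If $u\le w$, then every section of every $\omega_U^g$ lifts to $U_D$. If $u>w$,
then all sections of $\omega_U^g$ lift if and only if
$s_0^{N_g}=s_0^{N_{1-g}}=0$.
\end{proposition}

\begin{proof}
Both pieces of $U_D$ are graded by the exponent $p$ of $\eta$, so we treat one
$p$ at a time. For $h\in\Lambda[z^{\pm1}]$, the section
$$
\eta^pz^{-p}h\,\Omega^g=\xi^{-p}W^ph\,\Omega^g
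$$
is regular exactly when
$$
h\in z^{\lceil pw+g/m\rceil}\Lambda[z]\quad\text{and}\quad
W^ph\in z^{\lceil pu+g/m\rceil}\Lambda[z].
$$
Let $p\ge0$. On the closed fibre the first condition implies the second. A lift
of $h=z^{\lceil pw+g/m\rceil}$ is this monomial times a unit of $\Lambda[z]$. So
all sections of weight $p$ lift if and only if $W^p\in z^{d_g(p)}\Lambda[z]$.

For negative weights apply reversal, which replaces $(u,w)$ by $(1-w,1-u)$. This
turns $d_g$ into $d_{1-g}$, because $\lfloor c\rfloor=\lceil c+\frac1m\rceil-1$
for $c\in\frac1m\Z$. In particular there is no condition if $u\le w$.

Let $u>w$. We have $d_g(0)=0$ and $d_g(p+1)\le d_g(p)+1$. So $d_g(N_g)=1$, and
$p=N_g$ imposes the equation $s_0^{N_g}=0$. For larger $p$ we have
$d_g(p)\le p-N_g+1$. The coefficients $[z^k]W^p$ with $k<d_g(p)$ are divisible by
$s_0^{p-k}$, and hence by $s_0^{N_g}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
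By Proposition~\ref{prop:V} and Lemma~\ref{lem:W}, the VW-deformations are given
by those chains of Proposition~\ref{prop:allg} for which the sections lift for
$g=0$ and $g=-1$.

The inequality $\{A\}+\{B\}\ge1$ means $u\le w$. This proves (1), and also (3) in
this case.

Let $u>w$. Then $\DVW(S)$ is defined by $x=y=0$ and $s_0^N=0$, where $N$ is the
minimum of $N_{-1},N_0,N_1,N_2$. Since $u-w\ge\frac1m$, the four half-open
intervals for a given $p\ge1$ have the union $[pw-\frac1m,\,pu+\frac2m)$. This
contains the same integers as $[pw-\frac1m,\,pu+\frac1m]$, which gives the stated
value of $N$.

If $g\equiv-mw$ modulo $m$, as is the case for $g=-mB$, then $N_g=1$. So $(*)_g$
forces $s_0=0$. Conversely, $s_0=0$ implies all the conditions $(*)_g$. This
proves (2) and (3).\qed

\subsection{Examples}\label{examples}

\subsubsection{Cones over rational normal curves}
Let $S=\mathbb A^2/\frac1n(1,1)$ with $n\ge5$. For odd $n$, Theorem~\ref{thm:A}
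gives the fat point in $n-3$ variables whose maximal ideal has square zero. For
$n=2m$, Theorem~\ref{thm:B} gives the variables $s_0$ and $x_l,y_l$ with
$0\le l\le m-3$. The relations are $x_ly_l=-\phi_ls_0^2$, and all other quadratic
monomials in these variables vanish. So $\DV(S)$ is Gorenstein with Hilbert
function $(1,n-3,1)$.

\subsubsection{The example of \cite{AK}}
The singularity $\frac1{20}(1,11)$ has the interval $[-\frac25,\frac25]$. We get
$$
\DV(S)=\Spec\K[s,x,y]/(x^2,\ y^2,\ sx,\ sy,\ s^2+12xy),
$$
which has length $5$. Its subscheme $\DVW(S)$ is $\Spec\K[s]/(s^2)$.

\subsubsection{Long fat points with one tangent direction}
For the continued fraction $[2,a,3]$, that is, for $\frac1{6a-5}(1,3a-4)$,
Theorem~\ref{thm:A} gives $\DV(S)=\Spec\K[t]/(t^a)$. So the length is unbounded
already in embedding dimension $5$.

For $m=6l+1$ with $l\ge1$, take the interval $[-\frac{m-3}{m},\frac2m]$. Then
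$u=\frac3m$ and $w=\frac2m$. By Theorem~\ref{thm:C}, $\DqG(S)$ is a reduced
point, while
$$
\DVW(S)=\Spec\K[s]/(s^{2l}).
$$

\end{document}
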